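\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Tor}{\mathcal{T}\!\mathit{or}}
\newcommand{\Ext}{\mathcal{E}\!\mathit{xt}}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem*{MT}{Theorem}
\newtheorem*{HKB}{Homological Kleiman--Bertini}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Alternating signs in positive characteristic]
{Alternating signs in the $K$-theory of flag varieties in positive
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brion proved that a subvariety of a complex flag variety with rational
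singularities has a $K$-class whose Schubert coefficients alternate in
sign.  We show that this fails in every positive characteristic, even
for smooth, globally $F$-regular subvarieties: every large Grassmannian
contains a copy of $\Gr(2,23)$ with a coefficient of the wrong sign.  No
fixed twist by a line bundle repairs the failure.  For Frobenius split
Cohen--Macaulay subvarieties, a twist linear in the dimension does repair
it, and linear growth is necessary.  For all Cohen--Macaulay subvarieties,
wrong signs can come only from cohomology on which Frobenius is nilpotent.
\end{abstract}

\maketitle

The ground field $k$ is algebraically closed of characteristic $p>0$,
unless we say otherwise.  Varieties are reduced and irreducible.  A
\emph{flag variety} is a quotient $X=G/P$ of a semisimple, simply
connected group by a reduced parabolic subgroup.  It comes with a chosen
ample line bundle~$L$, which on a product of Grassmannians is always
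$\OO(1,\dots,1)$.  The structure sheaves of the Schubert varieties $X_w$
form a basis of the Grothendieck group of~$X$.  For a subvariety
$Y\subseteq X$ and an integer $d\geq 0$, write
\[
  [\OO_Y\otimes L^{-d}]=\sum_w a_w(Y;d)\,[\OO_{X_w}].
\]
We say that $Y$ \emph{alternates at twist~$d$} if
$(-1)^{\dim Y-\dim X_w}a_w(Y;d)\geq 0$ for every~$w$, and that $Y$
\emph{alternates} if it does so at twist~$0$.  Let $X^w$ be the opposite
Schubert variety, whose codimension is $\dim X_w$.  Let $\partial X^w$ be
the reduced complement of its open cell, and let
$\xi^w\subseteq\OO_{X^w}$ be the ideal sheaf of $\partial X^w$.

In characteristic zero, every subvariety with rational singularities
alternates \cite{Bri}.  Here is what happens in characteristic~$p$.

\begin{MT}
\leavevmode
\begin{enumerate}
\item[(a)]
If $r\geq 22$ and $n-r\geq 254$, then $\Gr(r,n)$ contains a subvariety
isomorphic to $\Gr(2,23)$ that does not alternate.

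\item[(b)]
Fix $d\geq 0$ and put $Y=\Gr(2,20d+42)$.  For every sufficiently large
power $q$ of~$p$, the graph in $Y\times Y$ of the $q$-power Frobenius
fails to alternate at each of the twists $0,\dots,d$.  Moreover,
$\Gr(2,20d+43)$ has an embedding in a single Grassmannian with the same
property.

\item[(c)]
A Frobenius split Cohen--Macaulay subvariety $Y$ of a flag variety $X$
alternates at every twist $d\geq\dim X+\dim Y$.

\item[(d)]
Let $Y$ be a Cohen--Macaulay subvariety of a flag variety~$X$.  For
general $g\in G$, let $\II$ be the ideal sheaf of
$Y\cap g\,\partial X^w$ in the scheme $Y\cap gX^w$.  Then
$a_w(Y;0)=\chi(\II)$, and Frobenius acts nilpotently on $H^i(\II)$ for
all $i\neq\dim Y-\dim X_w$.
\end{enumerate}
\end{MT}

\begin{remark}
Some comments on the statement are in order.
\begin{enumerate}
\item[1.]
Grassmannians are smooth, Frobenius split, and globally $F$-regular
\cite{LRT}.  So the subvarieties in (a) and~(b) satisfy all the usual
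characteristic~$p$ substitutes for rational singularities, local or
global.  The numbers in (a) do not depend on~$p$.

\item[2.]
In (b), the variety $X=Y\times Y$ has dimension $80(d+2)$.  Hence the
smallest bound on $d$ that could replace the one in~(c), as a function
of $\dim X$ alone, has linear order of growth.  We have not tried to
find the best constant.

\item[3.]
By Brion's theorem, the $K$-class in (a) is not the class of any
$42$-dimensional subvariety with rational singularities of the
corresponding complex Grassmannian.

\item[4.]
Small primes give smaller examples.  For $q=p=2$,
Proposition~\ref{formula} shows that the graph of Frobenius on
$\Gr(2,6)$ has a coefficient equal to $-1$ where a nonnegative one is
predicted.
\end{enumerate}
\end{remark}

The alternation of signs was first proved by Buch \cite{Buch} for
products of Schubert classes on Grassmannians.  Brion \cite{Bri} proved
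it for all subvarieties of flag varieties with rational singularities,
and Anderson, Griffeth, and Miller \cite{AGM} made it equivariant.  The
geometric proofs have two steps.  A transversality theorem identifies a
coefficient with an Euler characteristic on an intersection of general
translates, and then the Kawamata--Viehweg theorem concentrates the
cohomology in one degree.  Miller and Speyer \cite{MS} showed that the
homological form of the first step needs no assumption on the
characteristic.  The Theorem describes how much of the conclusion
survives without the second step.

Some restriction on $Y$ is known to be needed.  When $X$ is a projective
space, one of the coefficients is $\chi(Y,L^{-1})$, and Euler
characteristics violating Kodaira vanishing occur on smooth varieties
\cite{Lau,Tot}.  Those varieties are not Frobenius split, because a
splitting implies Kodaira vanishing.  In fact, a Koszul complex argument
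shows that Frobenius split Cohen--Macaulay subvarieties of a product of
projective spaces always alternate; compare \cite{EL}.  This makes a
splitting the natural hypothesis to try for general~$X$, and (a) shows
that it is not enough.  The idea of pulling back a tautological bundle by
Frobenius is borrowed from the counterexamples of Lauritzen--Rao
\cite{LR} and Totaro \cite{Tot}, and Grassmannians of planes already
appear in the work of Kashiwara and Lauritzen \cite{KL} on the failure of
$D$-affinity.  Parts (c) and~(d) combine \cite{MS} with standard
techniques: the argument for (c) is close to Arapura's use of regularity
\cite{Ara}, and (d) is a form of Artin vanishing.  We know of no earlier
Frobenius split subvariety that fails to alternate.

We should say what is not proved here.  The main open question about
these signs is whether the $K$-class of an arbitrary matroid alternates
\cite{Spe,BF}.  Its leading terms were recently treated by Larson and
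Stapledon \cite{LS}, and the coefficients of Speyer's $g$-polynomial by
Wang \cite{Wang}.  We do not settle that question, even for matroids
realizable in characteristic~$p$.  Their classes are those of torus orbit
closures, which are Frobenius split and Cohen--Macaulay, so (c) and~(d)
apply to them.  Part~(a) shows that a proof of the untwisted statement
must use more than these two properties.

\section*{Proof of Theorem}

The classes $[\xi^w]$ are dual to the classes $[\OO_{X_w}]$ under the
Euler characteristic pairing; see \cite{BL} and
\cite[Proposition~2.1]{GK}.  (All these sheaves are defined and flat
over~$\mathbb{Z}$, so the characteristic plays no role.)  Thus
\begin{equation}\label{dual}
  a_w(Y;d)=\chi\bigl([\OO_Y\otimes L^{-d}]\cdot[\xi^w]\bigr).
\end{equation}
For a vector bundle $E$, put $\lambda_{-1}(E)=\sum_i(-1)^i[\bigwedge^iE]$.

We begin with the counterexamples.  Let $V=k^{N+2}$ with $N\geq 2$, and
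let $Y=\Gr(N,V)\cong\Gr(2,N+2)$, a variety of dimension~$2N$.  Let $S$ be
its tautological subbundle, so that $\det S=\OO(-1)$.  For a power $q$
of~$p$, let $F\colon Y\to Y$ be the $k$-morphism that raises coordinates
to the $q$-th power.  We write $[\eta^j]f$ for the coefficient of
$\eta^j$ in a Laurent series~$f$, and we always put $z=1-\eta$.

\begin{lemma}\label{thick}
For every Laurent polynomial $h$ with integer coefficients,
\[
  \chi\bigl(Y,\ \lambda_{-1}(F^*S)\cdot h([\OO(-1)])\bigr)
  =q^{N+1}\,[\eta^{N-1}]\,\frac{z^{q-2}\,h(z)}{1-z^q}.
\]
\end{lemma}

\begin{proof}
For a vector bundle $E$ that splits into line bundles with classes
$x_i$, put $\theta(E)=\prod_i(1+x_i+\dots+x_i^{q-1})$.  By the splitting
principle, $\theta$ extends to all vector bundles, and it is
multiplicative on short exact sequences.  Since $S$ is defined over
$\mathbb{F}_p$, the bundle $F^*S$ is its pullback under a power of the
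absolute Frobenius, which replaces each $x_i$ by~$x_i^q$.  Therefore
\[
  \lambda_{-1}(F^*S)=\lambda_{-1}(S)\cdot\theta(S).
\]
A nonzero linear form on $V$ gives a regular section of $S^\vee$, whose
zero scheme is $Z=\Gr(N,N+1)\cong\PP^N$.  So
$\lambda_{-1}(S)=[\OO_Z]$, and the Euler characteristic can be computed
on~$Z$.

Identify $K(Z)\otimes\QQ$ with $\QQ[\eta]/(\eta^{N+1})$ by setting
$z=[\OO_Z(-1)]$.  The exact sequence
$0\to S|_Z\to\OO_Z^{N+1}\to\OO_Z(1)\to 0$ gives
\[
  \theta(S|_Z)=\frac{q^{N+1}}{1+z^{-1}+\dots+z^{1-q}}
  =q^{N+1}\,\frac{z^{q-1}\,\eta}{1-z^q}.
\]
For $0\leq j\leq N$, the class $\eta^j$ is that of a linear subspace, so
$\chi(\eta^j)=1$.  Hence $\chi(f)=[\eta^N](f/z)$ for every class~$f$.
Taking $f=\theta(S|_Z)\,h(z)$ proves the formula.
\end{proof}

We embed $Y$ in two ways.  The first embedding is
\[
  \gamma\colon Y\to Y\times Y,\qquad y\mapsto(F(y),y).
\]
For the second, put $U=V\oplus\bigwedge^NV$ and define
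\[
  \iota\colon Y\to\Gr(N+1,U),\qquad
  y\mapsto S_{F(y)}\oplus{\textstyle\bigwedge^N}S_y.
\]
This is a closed embedding: it is $\gamma$, followed by the Pl\"ucker
embedding of the second factor, followed by the direct sum embedding
of $Y\times\PP(\bigwedge^NV)$.  Both $\gamma$ and $\iota$ pull $L$ back
to $\OO(q+1)$.  The next formula is the source of all our examples.

\begin{prop}\label{formula}
Let $Y'$ be $\gamma(Y)$ or $\iota(Y)$, and put $\delta=N$ in the first
case and $\delta=N-1$ in the second.  There is an index $w$, independent
of $q$ and $d$, such that $\dim Y'-\dim X_w=\delta$ and
\[
  a_w(Y';d)=q^{N+1}\,[\eta^{\delta-1}]\,
  \frac{z^{\,q-2+(q+1)(d+1)}}{1-z^q}.
\]
\end{prop}

\begin{proof}
In $X=Y\times Y$, take $X^w=Z\times Y$, where $Z$ consists of the
subspaces lying in a hyperplane of~$V$.  It has codimension~$N$.  In any
Grassmannian the complement of the open cell is a Pl\"ucker hyperplane
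section.  As $Z$ and $Y$ are both Grassmannians,
$\xi^w=\OO_{X^w}\otimes L^{-1}$.  Consequently
\[
  \gamma^*[\xi^w\otimes L^{-d}]
  =\lambda_{-1}(F^*S)\cdot[\OO(-(q+1)(d+1))].
\]
Now use (\ref{dual}) and Lemma~\ref{thick} with $h(z)=z^{(q+1)(d+1)}$.

In $X=\Gr(N+1,U)$, let $X^w$ consist of the subspaces lying in a
hyperplane of~$U$.  It has codimension $N+1$, and it is again a
Grassmannian, so $\xi^w=\OO_{X^w}\otimes L^{-1}$.  The class of
$\OO_{X^w}$ is $\lambda_{-1}$ of the tautological subbundle, and $\iota$
pulls that bundle back to $F^*S\oplus\OO(-1)$.  So this time we apply
Lemma~\ref{thick} with $h(z)=\eta\,z^{(q+1)(d+1)}$.
\end{proof}

For example, if $q=2$ and $d=0$, then the series in
Proposition~\ref{formula} is
\[
  \frac{z^3}{1-z^2}=\eta-1+\frac{1}{2\eta}-\frac{1}{2(2-\eta)},
\]
so $a_w(\gamma(Y);0)=-1$ for all $N\geq 3$.  This is the wrong sign when
$N$ is even.  To treat all primes at once we let $q$ grow.  Recall that
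the Bernoulli polynomials are defined by
$t\,e^{xt}/(e^t-1)=\sum_jB_j(x)\,t^j/j!$, and that $B_j=B_j(0)$.

\begin{prop}\label{limit}
With $N$ and $d$ fixed in Proposition~\ref{formula},
\[
  \lim_{q\to\infty}\ (-1)^\delta\,q^{-N-\delta}\,a_w(Y';d)
  =\frac{B_\delta(d+2)}{\delta!}.
\]
This limit is negative if $(\delta,d)=(20,0)$, and also whenever
$\delta$ is divisible by $4$ and $\delta\geq 20(d+2)$.
\end{prop}

\begin{proof}
Substitute $\eta=s/q$.  Then $q^{-N-\delta}a_w(Y';d)$ is the coefficient
of $s^{\delta-1}$ in
\[
  \frac{(1-s/q)^{\,q-2+(q+1)(d+1)}}{1-(1-s/q)^q}.
\]
As $q\to\infty$, this function converges to
\[
  \frac{e^{-(d+2)s}}{1-e^{-s}}
  =\sum_{j\geq 0}(-1)^j\,\frac{B_j(d+2)}{j!}\,s^{j-1},
\]
uniformly on compact subsets of $0<|s|<2\pi$.  So the Laurent
coefficients converge, which gives the limit.

The identity $B_\delta(x+1)-B_\delta(x)=\delta x^{\delta-1}$ gives, for
$\delta\geq 2$,
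\[
  B_\delta(d+2)=B_\delta+\delta\sum_{j=1}^{d+1}j^{\delta-1}
  \leq B_\delta+(d+2)^\delta.
\]
In particular $B_{20}(2)=-174611/330+20<0$.  If $\delta$ is a positive
multiple of~$4$, then Euler's formula and the inequalities
$\delta!>(\delta/e)^\delta$ and $2\pi e<20$ give
\[
  -B_\delta=\frac{2\,\zeta(\delta)\,\delta!}{(2\pi)^\delta}
  >\Bigl(\frac{\delta}{20}\Bigr)^{\delta}.
\]
The right side is at least $(d+2)^\delta$ when $\delta\geq 20(d+2)$.
\end{proof}

We turn to the positive statements, for which $X$ is again an arbitrary
flag variety.  Both rest on the following theorem of Miller and Speyer.

\begin{HKB}
Let $\MM$ and $\NN$ be coherent sheaves on a variety on which a smooth
algebraic group $G$ acts transitively, in any characteristic.  For $g$ in
a dense open subset of~$G$, we have $\Tor_i(\MM,g\NN)=0$ for all $i>0$.
\end{HKB}

\begin{proof}
This is the main theorem of \cite{MS}.
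\end{proof}

We also use four standard facts, for which see
\cite[Chapters~2 and~3]{BK}.  The variety $X^w$ is Cohen--Macaulay.  It
has a Frobenius splitting compatible with $\partial X^w$.  An extremal
weight section of $L$ cuts out on $X^w$ an effective Cartier divisor $D$
with support $\partial X^w$.  Finally, $L$ is very ample, and the ring
$\bigoplus_jH^0(X,L^j)$ is generated in degree one and Koszul.  The next
lemma is well known, but the proof is short.

\begin{lemma}\label{boundary}
The sheaf $\xi^w$ is Cohen--Macaulay.  If $A$ is an ample line bundle
on~$X$, then $H^i(X,\xi^w\otimes A^{-1})=0$ for $i<\dim X^w$.
\end{lemma}

\begin{proof}
We have $\OO_{X^w}(-D)\subseteq\xi^w$.  For every sufficiently large
power $q$ of~$p$, the $q$-th power of each local section of $\xi^w$ lies
in $\OO_{X^w}(-D)$.  Let $\Phi$ be the corresponding power of the
absolute Frobenius.  The $q$-th power map and the iterated compatible
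splitting give maps
\[
  \xi^w\to\Phi_*\OO_{X^w}(-D)\to\xi^w
\]
whose composite is the identity.  So $\xi^w$ is a direct summand of a
Cohen--Macaulay sheaf.  Furthermore, $H^i(\xi^w\otimes A^{-1})$ is a
direct summand of $H^i(X^w,\OO(-D)\otimes A^{-q})$.  For $i<\dim X^w$ and
$q\gg0$ this group is zero, by Serre duality and Serre vanishing.
\end{proof}

\begin{prop}\label{twist}
Let $Y\subseteq X$ be a Cohen--Macaulay subvariety such that
$H^i(Y,L^{-j})=0$ for all $i<\dim Y$ and $j>0$.  Then $Y$ alternates at
every twist $d\geq\dim X+\dim Y$.
\end{prop}

\begin{proof}
Put $m=\dim X$ and $c=\dim X_w$, and let $\FF=\Ext^c(\xi^w,\OO_X)$.  By
Lemma~\ref{boundary}, the other sheaves $\Ext^i(\xi^w,\OO_X)$ vanish.
Serre duality on $X$ therefore turns (\ref{dual}) into
\begin{equation}\label{serre}
  (-1)^{\dim Y-c}\,a_w(Y;d)
  =\chi\bigl([\omega_Y\otimes L^d]\cdot[\FF]\bigr).
\end{equation}
It also shows that $H^i(\FF\otimes L^j)$ is dual to
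$H^{m-c-i}(\xi^w\otimes\omega_X\otimes L^{-j})$.  Since $\omega_X^{-1}$
is ample, Lemma~\ref{boundary} makes this group zero for $i>0$ and
$j\geq 0$.  Hence $\FF$ is $m$-regular with respect to~$L$.

It follows that the module $\bigoplus_{j\geq m}H^0(\FF\otimes L^j)$ has
a linear resolution over the symmetric algebra of $H^0(X,L)$.  The
regularity of a finitely generated graded module over a Koszul quotient
of a polynomial ring is at most its regularity over the polynomial ring
\cite{AE}.  So the module also has a linear resolution over the
coordinate ring of~$X$.  Sheafifying gives an exact sequence
\[
  0\leftarrow\FF\leftarrow(L^{-m})^{\oplus b_0}
  \leftarrow(L^{-m-1})^{\oplus b_1}\leftarrow\cdots.
\]
Translate it by a general $g\in G$ and tensor with
$\omega_Y\otimes L^d$.  By the homological Kleiman--Bertini theorem, the
result is a resolution of $\MM=\omega_Y\otimes L^d\otimes g\FF$, whose
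$i$-th term is a direct sum of copies of $\omega_Y\otimes L^{d-m-i}$.
Since $G$ acts trivially on the Grothendieck group, the right side of
(\ref{serre}) is $\chi(\MM)$.

Let $j>0$.  To prove that $H^j(\MM)=0$, it is enough to know that
\[
  H^{i+j}(Y,\omega_Y\otimes L^{d-m-i})=0\quad\text{for all }i\geq 0.
\]
This is automatic when $i\geq\dim Y$.  When $i<\dim Y$ we have
$d-m-i>0$, and it follows from the hypothesis by Serre duality on~$Y$.
Thus $\chi(\MM)=\dim H^0(\MM)\geq 0$.
\end{proof}

\begin{prop}\label{nilpotent}
Part \textup{(d)} of the Theorem holds.
\end{prop}

\begin{proof}
Put $\delta=\dim Y-\dim X_w$.  Choose $g$ so that $\OO_Y$ has no higher
$\Tor$ with $g\xi^w$ or with $g\OO_{\partial X^w}$, and so that
$Y\cap gX^w$ is empty or of dimension~$\delta$.  The last condition is
the part of Kleiman's theorem \cite{Kle} that holds in every
characteristic.  Then $\II=\OO_Y\otimes g\xi^w$, and (\ref{dual}) gives
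$\chi(\II)=a_w(Y;0)$.  Also $H^i(\II)=0$ for $i>\delta$.

Consider a closed point in the support of~$\II$.  There, the tensor
product of minimal free resolutions of $\OO_Y$ and $g\xi^w$ is a minimal
free resolution of~$\II$.  Both factors are Cohen--Macaulay, so the
Auslander--Buchsbaum formula shows that $\II$ has depth~$\delta$.  By
Serre duality and Serre vanishing on~$X$, there is therefore a $j>0$ with
$H^i(\II\otimes L^{-j})=0$ for all $i<\delta$.

Now take $q$ so large that the $q$-th power of each local section of
$\xi^w$ lies in the subsheaf
$\xi^w\cdot\OO_{X^w}(-jD)\cong\xi^w\otimes L^{-j}$.  The rule
$y\otimes a\mapsto y^q\otimes a^q$ then defines a map of sheaves of
abelian groups $\II\to\II\otimes L^{-j}$, through which the $q$-th power
map of $\II$ factors.  So that map induces zero on $H^i(\II)$ for
$i<\delta$.
\end{proof}

It remains to assemble the pieces.  For (a), take $N=21$, so that
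$Y\cong\Gr(2,23)$ and $\dim U=23+253=276$.  By Proposition~\ref{limit}
with $(\delta,d)=(20,0)$, the subvariety
$\iota(Y)\subseteq\Gr(22,276)$ does not alternate when $q$ is large.  If
$r\geq 22$ and $n-r\geq 254$, then $\Gr(22,276)$ is a Schubert variety in
$\Gr(r,n)$, and its own Schubert varieties are Schubert varieties of
$\Gr(r,n)$.  So the expansion of $[\OO_{\iota(Y)}]$ is the same in the
larger Grassmannian.

For (b), put $\delta=20(d+2)$, and use $\gamma$ with $N=\delta$ and
$\iota$ with $N=\delta+1$.  Proposition~\ref{limit} applies to each of the
twists $0,\dots,d$.

For (c), a Frobenius splitting of $Y$ embeds $H^i(Y,L^{-j})$ in
$H^i(Y,L^{-qj})$ for every power $q$ of~$p$.  As $Y$ is Cohen--Macaulay,
the second group is zero when $i<\dim Y$, $j>0$, and $q\gg 0$.  So
Proposition~\ref{twist} applies.  Finally, (d) is
Proposition~\ref{nilpotent}. \qed

\end{document}
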